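# Near-Linear Time Many-To-Many Point Matching under Translation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *many-to-many matching* of two point sets $S$ and $T$, of total size $n$, is a subset of $S\times T$ in which every point occurs. Its cost is the total length of its pairs. For sets in fixed position, the minimum cost can be approximated in near-linear time. To compare two shapes or melodies, one must also choose their relative position. Known methods do this by evaluating about $n$ translations one at a time, which takes quadratic time even for a constant-factor approximation. We give a randomized $(1+\epsilon)$-approximation for the best translation and matching that runs in $O(n\cdot poly(\log n,1/\epsilon))$ time in any fixed dimension. For rigid motions in the plane, we give a near-quadratic algorithm. Both results extend to sums of $p$-th powers of lengths, and to the directed and undirected Chamfer distances. They rest on a near-linear size data structure that estimates the cost at any query translation in polylogarithmic time.

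## 1 Introduction

An *edge cover* of a graph is a set of edges that touches every vertex. For point sets $S,T\subset\mathbb R^d$ of total size $n$, an edge cover of the complete bipartite graph $S\times T$ is called a *many-to-many matching*. Eiter and Mannila [14] proposed its minimum total length as a measure of similarity. Colannino et al. [13], who were interested in comparing rhythms and melodies, computed it in $O(n\log n)$ time on a line and asked about the plane.

Bandyapadhyay, Maheshwari and Smid [5] gave an $O(n^2\cdot poly(\log n))$ time exact algorithm and an $O(n^{3/2}\cdot poly(\log n))$ time approximation scheme in the plane. Park and Oh [18] obtained a subquadratic exact algorithm for bounded integer coordinates. Bandyapadhyay and Xue [6] gave an $O_\epsilon(n\log n)$ time approximation scheme in any fixed dimension. Oh, Park and Song [16] achieved near-linear time with polynomial dependence on $1/\epsilon$.

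These algorithms keep both sets fixed. A melody, however, remains the same when it is transposed or starts later, and a shape remains the same when it is moved. It is therefore natural to minimize the cost over all translations of $S$.

The usual approach to such alignment problems is to generate candidate translations and solve a separate matching problem for each [1, 9]. Combined with [6] or [16], it takes roughly $n^2$ time for translations and $n^3$ time for planar rigid motions. The quadratic bound appears even for the simpler *Chamfer distance*, the sum of nearest-neighbor distances. Halevi, Zhang and Zhang [15] recently studied this distance under translation, and their bounds are at least near-quadratic even for constant factors. Its squared version was studied by Ben-Avraham et al. [7]. For the Hausdorff distance, which takes a maximum in place of a sum, Cardoze and Schulman [10] gave a near-linear approximation. To our knowledge, no such result was known for any of the sums above.

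### 1.1 Our Results and Techniques

Fix a dimension $d$ and an exponent $p\ge1$, and let a pair cost the $p$-th power of its length. We write $\tilde O(f)$ for $O(f\cdot poly(\log n,1/\epsilon))$, where the polynomial may depend on $d$ and $p$. For many-to-many matching and for both Chamfer distances, we obtain:

- a $(1+\epsilon)$-approximation under translation in $\tilde O(n)$ time, independent of the spread of the points (Theorem 6);
- a $(1+\epsilon)$-approximation under planar rigid motions in $\tilde O(n^2)$ time, up to an additive error on which the time depends only polylogarithmically (Theorem 7).

Each saves a factor of about $n$ over the usual approach. The algorithms are randomized and approximate. We do not improve the exact bounds of [5, 18], and our method does not cover one-to-one matchings.

We still use about $n$ candidate translations, but we spend only $\tilde O(1)$ time on each. There are two obstacles.

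First, the cost is the optimum of a global problem. We show that, up to a small relative error, it is a sum of non-negative *shares*, one for each point. The share of a point is at most a constant times its nearest-neighbor cost. For any translation, it can be computed in $\tilde O(1)$ time from structures built separately on $S$ and $T$.

Second, a few points can carry most of the cost, and these points change with the translation. Uniform sampling would miss them. We therefore sample, at each scale, among the points that are far from the other set. Hashing and the fast Fourier transform prepare these samples for all translations at once.

Several ingredients come from earlier work. Shifted grids and the merging of nearby points were applied to this problem in [6]. The exchange argument in Lemma 9 is a vertex version of the matching composition and local marginal arguments of Bernstein et al. [8] and Chen [11]. Importance sampling was used for the static Chamfer distance by Bakshi et al. [4]. Hashing a point set before convolving it is the idea of [10], and sampling mismatches by isolation appears in Clifford et al. [12]. Our contribution is a local formula for the cost that can be evaluated under any motion, and its combination with these tools into a data structure that serves all translations.

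## 2 Preliminaries

A *motion* is an isometry $g$ applied to $S$. For $x\in S$, let $\eta(x)$ be the distance from $g(x)$ to $T$. For $x\in T$, let $\eta(x)$ be the distance from $x$ to $g(S)$. We treat three objectives together, each with a set $V$ of points that must be covered.

- *Many-to-many matching:* $V=S\cup T$, and $\mathrm{cost}(g)$ is the minimum of $\sum_{(x,y)\in E}\|g(x)-y\|^p$ over all edge covers $E\subseteq S\times T$.
- *Chamfer distance:* $V=S\cup T$, and $\mathrm{cost}(g)=\sum_{x\in V}\eta(x)^p$.
- *Directed Chamfer distance:* $V=S$, and $\mathrm{cost}(g)=\sum_{x\in V}\eta(x)^p$.

Let $m=|S|$. In the first two cases we may swap the sets so that $|S|\ge|T|$. Hence $|V|\le 2m$ always. Put $N=\sum_{x\in V}\eta(x)^p$. Every pair covers one point of each set, so in all three cases

$$\sum_{x\in S}\eta(x)^p\le \mathrm{cost}(g)\le N\le 2\,\mathrm{cost}(g).\tag{1}$$

OPT denotes the minimum cost over the motions under consideration.

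We use a real RAM with powers, logarithms, the floor function and uniformly random reals. For rigid motions we also allow conversion to and from polar coordinates. "With high probability" means with probability $1-n^{-c}$ for any desired constant $c$. We need three standard tools.

- After $O(n\log n)$ preprocessing, a $(1+\delta)$-approximate nearest neighbor can be found deterministically in $O(\delta^{-d}\log n)$ time [3].
- A range tree counts the points in an axis-parallel box in $O(\log^d n)$ time, after $O(n\log^d n)$ preprocessing.
- Consider a bipartite graph with $e$ edges of non-negative weight and positive integer vertex capacities of sum at most $n$. Edges may be used repeatedly. A maximum-weight $b$-matching can be found in time polynomial in the number of vertices [17]. A $(1-\delta)$-approximate one can be found in $O((n+e)\cdot poly(\log n,1/\delta))$ time [2].

The following reduction is standard. For $x\in S$ and $y\in T$, put
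$$w(x,y)=\max\{0,\ \eta(x)^p+\eta(y)^p-\|g(x)-y\|^p\}.$$
Since $\|g(x)-y\|$ is at least $\eta(x)$ and at least $\eta(y)$, we have $w(x,y)\le\min\{\eta(x)^p,\eta(y)^p\}$.

**Lemma 1.** *The many-to-many cost equals $N-\max_M w(M)$, where $M$ ranges over ordinary matchings in $S\times T$.*

*Proof.* Given $M$, discard its edges of weight zero and join each unmatched point to its nearest neighbor. This gives a cover of cost at most $N-w(M)$.

Conversely, a minimal cover is a disjoint union of stars. Let $M$ contain one edge of each star. The remaining edges correspond one-to-one to the unmatched points, which are leaves. The edge of such a leaf $x$ costs at least $\eta(x)^p$. So the cover costs at least $N-w(M)$. ∎

**Lemma 2.** *(i) If $g'$ is $g$ followed by a translation $\tau$, then*
$$\mathrm{cost}(g')^{1/p}\le \mathrm{cost}(g)^{1/p}+(2m)^{1/p}\|\tau\|.$$
*(ii) Let $d=2$, and let $g'$ be $g$ followed by a rotation by $\phi$ about a point $o$. Let $\rho(x)$ be the distance from $o$ to the position of $x$ under $g$, and let $R^p=\sum_{x\in V}\rho(x)^p$. Then*
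$$\mathrm{cost}(g')^{1/p}\le(1+|\phi|)\,\mathrm{cost}(g)^{1/p}+|\phi|R.$$

*Proof.* Take the pairs that realize $\mathrm{cost}(g)$: the nearest-neighbor pairs, or a minimal optimal cover. Each pair can be assigned an endpoint in $V$ as its owner, with all owners distinct. For a cover, choose a leaf. In particular, there are at most $2m$ pairs, and their cost under $g'$ is at least $\mathrm{cost}(g')$.

In (i), each length grows by at most $\|\tau\|$. In (ii), a pair of length $l$ with owner $x$ grows by at most $|\phi|(\rho(x)+l)$. Both claims follow from Minkowski's inequality. ∎

Our algorithms use two further lemmas, proved in Section 6. For points $a,o$ in the plane, let $\mathcal G_{a,o}$ be the family of motions that move $a$ to $o$ and then rotate about $o$.

**Lemma 3 (the COST data structure).** *Given $\Gamma>0$ and $\epsilon,\beta\in(0,1/2)$, one can build in $\tilde O(n\log(1/\beta))$ time a structure with query time $\tilde O(\log(1/\beta))$ and the following guarantee. For each fixed translation $g$, with probability at least $1-\beta$, it returns a number within $\epsilon\Gamma$ of $\min\{\mathrm{cost}(g),\Gamma\}$.*

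*The same holds for the motions of a family $\mathcal G_{a,o}$, with both times multiplied by $\log(2+\rho_{\max}/\Gamma^{1/p})$. Here $\rho_{\max}$ bounds the distances from $a$ to the points of $S$ and from $o$ to the points of $T$.*

We call $\Gamma$ the *cap* and $\epsilon$ the *accuracy*. Our queries never depend on the randomness of the structure that answers them. We choose $\beta$ small enough that all answers are correct with high probability.

**Lemma 4.** *For a given motion, a solution of cost at most $(1+\epsilon)\,\mathrm{cost}(g)$ can be computed in $\tilde O(n)$ time.*

## 3 A Constant-Factor Approximation in Near-Linear Time

We begin by finding the scale of the optimum. We identify a translation with its vector.

**Theorem 5.** *With high probability, in $O(n\cdot poly(\log n))$ time one can find a translation $t$ and a number $\Gamma$ with $\mathrm{OPT}\le\mathrm{cost}(t)\le\Gamma=O(\mathrm{OPT})$.*

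*Proof.* Draw $O(\log n)$ points $a\in S$ uniformly at random. Let $C$ consist of the vectors $y-a$, for all drawn $a$ and all $y\in T$.

Let $t^*$ be an optimal translation. By (1), at least half of the points $a\in S$ have $\eta(a)^p\le 2\,\mathrm{OPT}/m$ under $t^*$. So with high probability some $t_0\in C$ satisfies
$$\|t_0-t^*\|\le(2\,\mathrm{OPT}/m)^{1/p}.\tag{2}$$
Lemma 2(i) then gives $\mathrm{cost}(t_0)\le5^p\,\mathrm{OPT}$.

Put $K=2^{p+1}$. For any one translation $t$, summing the $p$-th powers of $2$-approximate nearest-neighbor distances over $V$ takes $O(n\log n)$ time. By (1), the sum $\Lambda(t)$ satisfies $\mathrm{cost}(t)\le\Lambda(t)\le K\,\mathrm{cost}(t)$.

Start with $A=C$, and repeat the following steps until $A$ is empty.

1. Pick a uniformly random *pivot* $t\in A$. If $\Lambda(t)=0$, return $t$ and $\Gamma=0$.
2. Build COST with cap $\Gamma'=\Lambda(t)/K$ and accuracy $1/4$.
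3. Keep in $A$ only the translations whose answer is below $3\Gamma'/4$.

At the end, return the pivot $t$ with the smallest $\Lambda(t)$, and set $\Gamma=\Lambda(t)$.

A translation that is kept has cost below $\Gamma'\le\mathrm{cost}(t)$, so it is strictly cheaper than the pivot. Each round therefore halves $|A|$ with probability at least $1/2$, and there are $O(\log n)$ rounds with high probability.

A translation that is removed has cost at least $\Gamma'/2\ge\Gamma/(2K)$. Since $t_0$ is eventually removed, $\Gamma\le 2K\cdot5^p\,\mathrm{OPT}$. ∎

## 4 An Improved $(1+\epsilon)$-approximation

With the scale known, a small grid around each candidate gives our main result.

**Theorem 6.** *Fix $d$ and $p\ge1$. Given $S,T\subset\mathbb R^d$ of total size $n$, one can compute, with high probability and in $O(n\cdot poly(\log n,1/\epsilon))$ time, a translation and a many-to-many matching of cost at most $(1+\epsilon)\mathrm{OPT}$. The same holds for the Chamfer distance and the directed Chamfer distance.*

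*Proof.* We may assume that $\epsilon$ is smaller than a suitable constant. Run the algorithm of Theorem 5. If $\Gamma=0$, apply Lemma 4 to the translation it returns.

Otherwise, take a grid of spacing $\lambda=\epsilon(\Gamma/m)^{1/p}$. Let $C'$ be the set of grid points within distance $(2\Gamma/m)^{1/p}+\sqrt d\,\lambda$ of a point of $C$. Then $|C'|=O(\epsilon^{-d}n\log n)$. By (2), some $t_1\in C'$ lies within $\sqrt d\,\lambda$ of $t^*$. Since $\mathrm{OPT}\le\Gamma$, Lemma 2(i) gives
$$\mathrm{cost}(t_1)\le\mathrm{OPT}+O(\epsilon)\Gamma.$$

Build COST with cap $2\Gamma$ and accuracy $\epsilon$. Let $t_2\in C'$ have the smallest answer. Then
$$\min\{\mathrm{cost}(t_2),2\Gamma\}\le\mathrm{OPT}+O(\epsilon)\Gamma<2\Gamma.$$
As $\Gamma=O(\mathrm{OPT})$, this gives $\mathrm{cost}(t_2)\le(1+O(\epsilon))\mathrm{OPT}$. Apply Lemma 4 to $t_2$, and scale $\epsilon$ by a constant. ∎

## 5 An Approximation under Rigid Motions

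We now allow rotations as well. Reflections can be included by running the algorithm a second time on a mirror image of $S$.

**Theorem 7.** *Let $S,T\subset\mathbb R^2$ each have diameter at most $D>0$, and let $\gamma\in(0,1)$. For each of the three objectives, one can compute, with high probability and in $O(n^2\cdot poly(\log(n/\gamma),1/\epsilon))$ time, a rigid motion and a solution of cost at most $(1+\epsilon)\mathrm{OPT}+\gamma D^p$.*

*Proof.* Again let $\epsilon$ be small. Placing a point of $S$ on a point of $T$ shows that $\mathrm{OPT}\le nD^p$. We try the $O(\log(n/\gamma))$ values $\Gamma=2^j\gamma D^p\le 2nD^p$ with $j\ge0$. Each yields one motion, to which we apply Lemma 4, and we return the cheapest solution. It suffices to analyze a value with
$$\mathrm{OPT}\le\Gamma\le2\max\{\mathrm{OPT},\gamma D^p\}.$$

*Choosing a center.* Draw $O(\log n)$ random points $a\in S$. Let $o$ range over the points of a grid of spacing $\lambda=\epsilon(\Gamma/m)^{1/p}$ that lie within $(2\Gamma/m)^{1/p}+\sqrt2\lambda$ of $T$. This gives $\tilde O(n)$ pairs $(a,o)$.

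Let $g^*$ be optimal. By (1), with high probability some pair has $\|g^*(a)-o\|\le\sqrt2\lambda$. By Lemma 2(i), its family $\mathcal G_{a,o}$ contains a motion $g_1$ with
$$\mathrm{cost}(g_1)\le\mathrm{OPT}+O(\epsilon)\Gamma\le2\Gamma.$$

*Choosing an angle.* For each pair $(a,o)$, define $\rho$ and $R$ as in Lemma 2(ii). They are the same for all motions of $\mathcal G_{a,o}$. If $R=0$, all these motions have the same cost, and we take any one as the candidate.

Otherwise, put $\omega=\min\{1,\Gamma^{1/p}/R\}$. Draw $O(\log n)$ points of $V$, choosing $x$ with probability $\rho(x)^p/R^p$. For each drawn $x$ and each $y$ in the other set, let $\theta_{xy}$ be an angle that puts $x$ and $y$ on a common ray from $o$. The candidate angles are $\theta_{xy}+j\epsilon\omega$ for integers $|j|\le 8\pi/\epsilon+1$. There are $\tilde O(n)$ of them.

Consider the pair $(a,o)$ of $g_1$, and let $y$ be a nearest neighbor of $x$ under $g_1$. The angle of $g_1$ differs from $\theta_{xy}$, modulo $2\pi$, by some $\phi_x\le\pi\min\{1,\eta(x)/\rho(x)\}$. By (1),
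$$\mathbb E[\phi_x^p]\le\pi^pN/R^p\le4\pi^p\,\Gamma/R^p.$$
So each draw has $\phi_x\le8\pi\omega$ with probability at least $1/2$. With high probability, some candidate angle is then within $\epsilon\omega$ of the angle of $g_1$. By Lemma 2(ii), that candidate costs at most $\mathrm{OPT}+O(\epsilon)\Gamma$.

*Evaluating the candidates.* For each pair $(a,o)$, build COST on $\mathcal G_{a,o}$ with cap $2\Gamma$ and accuracy $\epsilon$, and query its candidates. As in Theorem 6, the motion with the smallest answer overall costs at most $\mathrm{OPT}+O(\epsilon)\Gamma$. Scaling $\epsilon$ gives the stated error. Since $\rho_{\max}\le D+O(\Gamma^{1/p})$, the extra factor in Lemma 3 is $O(\log(2/\gamma))$, which gives the stated time. ∎

## 6 Data Structures

COST is assembled from two structures. SHARE computes the contribution of one point, and MISMATCH finds the points worth examining. Throughout this section, $\delta=2^{-k}\le1/16$ for an integer $k$. Constants in $O(\cdot)$ depend only on $d$ and $p$.

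### 6.1 The SHARE Data Structure

**Lemma 8.** *After $O(n\log^d n)$ preprocessing, and given a uniformly random $\sigma\in[0,1)^d$, one can define numbers $\mathrm{share}(x)$, $x\in V$, for every motion $g$, such that:*

1. *$0\le\mathrm{share}(x)=O(\eta(x)^p)$;*
2. *$\mathbb E_\sigma\left|\sum_{x\in V}\mathrm{share}(x)-\mathrm{cost}(g)\right|=O(k\delta)N$;*
3. *given $g$ and $x$, $\mathrm{share}(x)$ can be computed in $\delta^{-O(d)}\log^d n$ time.*

The preprocessing builds a range tree and an approximate nearest-neighbor structure on each set. Fix $g$. We extend $\eta$ to arbitrary locations in the coordinates of $S$ or of $T$, by the same definition as before. It is $1$-Lipschitz. A query at $g(x)$ or $g^{-1}(x)$ gives a value $\tilde\eta(x)$ with $\eta(x)\le\tilde\eta(x)\le(1+\delta)\eta(x)$.

For the two Chamfer distances, $\mathrm{share}(x)=\tilde\eta(x)^p$ proves Lemma 8, and the approximate neighbors prove Lemma 4. The levels defined next are used for all three objectives. The rest of the subsection concerns many-to-many matching.

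**Levels.** Fix a power of two $\kappa\ge16\sqrt d$. In the coordinates of each set, let $G_i$, $i\in\mathbb Z$, be the dyadic grid with half-open cells of side $2^i/\kappa$. These grids are nested, and the cells of $G_i$ have diameter at most $2^{i-4}$. Let $c_i(x)$ be the center of the cell of $G_i$ that contains $x$.

The *level* $\ell(x)$ is the largest $i$ for which $\tilde\eta(c_i(x))\ge2^i$. This test can succeed only if $\eta(x)>2^{i-1}$, and it does succeed if $\eta(x)\ge2^{i+1}$. Hence every location with $\eta(x)>0$ has a level, and
$$2^{\ell(x)-1}<\eta(x)<2^{\ell(x)+2}.\tag{3}$$
In particular, $\ell(x)$ can be found with $O(1)$ nearest-neighbor queries. Points with $\eta(x)=0$ contribute nothing to $N$ or to $w$. We give them share zero and ignore them.

If $x$ has level $i$, then *every* location in its cell of $G_{i-k}$ has level $i$, because these locations have the same centers $c_j$ for all $j\ge i$. We call the input points of such a cell a *group*. Thus we can recognize a group by testing the center of its cell, and find its size by one range count.

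**Rounding.** Put $\hat x=c_{\ell(x)-k}(x)$ and $\psi(x)=\tilde\eta(\hat x)^p$. Then $\|x-\hat x\|\le\delta\eta(x)$ and $\psi(x)=(1\pm O(\delta))\eta(x)^p$. For $x\in S$ and $y\in T$, define
$$\hat w(x,y)=\min\bigl\{\psi(x),\ \psi(y),\ \max\{0,\ \psi(x)+\psi(y)-\|g(\hat x)-\hat y\|^p\}\bigr\}.$$
This weight depends only on the groups of $x$ and $y$.

Let $H=\max\{\eta(x),\eta(y)\}$. If $\|g(x)-y\|\ge4H$, then $w(x,y)=\hat w(x,y)=0$. Otherwise, each $p$-th power in the formula is within $O(\delta)H^p$ of its unrounded value, and the formula with unrounded values equals $w(x,y)$. In both cases $|\hat w(x,y)-w(x,y)|=O(\delta)H^p$. By (3), we also obtain
$$\hat w(x,y)>0\ \text{ and }\ \ell(x),\ell(y)\le i\quad\Longrightarrow\quad\|g(\hat x)-\hat y\|<20\cdot2^i.\tag{4}$$

For $U\subseteq V$, let $\psi(U)=\sum_{x\in U}\psi(x)$, and let $\mu(U)$ be the maximum $\hat w$-weight of a matching inside $U$. A matching uses each point at most once, so Lemma 1 gives
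$$|\psi(V)-\mu(V)-\mathrm{cost}(g)|=O(\delta)N.\tag{5}$$

**Separating the scales.** The gain from adding one level depends very little on the much lower levels. This follows from an exchange argument.

**Lemma 9.** *Let $X,Y,Z\subseteq V$ be disjoint, and suppose that every edge meeting $X$ has weight at most $\xi$. Then*
$$\bigl|[\mu(X\cup Y\cup Z)-\mu(X\cup Y)]-[\mu(Y\cup Z)-\mu(Y)]\bigr|\le\xi|Z|.$$

*Proof.* We compare the sums $\mu(X\cup Y\cup Z)+\mu(Y)$ and $\mu(X\cup Y)+\mu(Y\cup Z)$. Take matchings $M_1,M_2$ that realize the two terms of either sum. Their union, as a multigraph, consists of paths and cycles. Every vertex of $X\cup Z$ has degree at most one in it.

At most $|Z|$ paths join $X$ to $Z$. Delete from each the edge at its end in $X$. This loses weight at most $\xi|Z|$, and afterwards no component meets both $X$ and $Z$. We now redistribute each component between two matchings for the other sum.

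Suppose $M_1$ lies in $X\cup Y\cup Z$ and $M_2$ lies in $Y$. If the component avoids $Z$, give its $M_1$-edges to $X\cup Y$ and its $M_2$-edges to $Y\cup Z$. Otherwise it avoids $X$, and we do the reverse.

Suppose $M_1$ lies in $X\cup Y$ and $M_2$ lies in $Y\cup Z$. If the component avoids $Z$, give its $M_1$-edges to $X\cup Y\cup Z$ and its $M_2$-edges to $Y$. Otherwise do the reverse.

Thus each sum is at least the other minus $\xi|Z|$. ∎

Let $V_i$ be the set of points of level $i$, and put $Y_i=V_{i-k}\cup\dots\cup V_{i-1}$. Apply Lemma 9 with $Z=V_i$, $Y=Y_i$ and $X=\bigcup_{j<i-k}V_j$. By (3), we can take $\xi=O(\delta2^{pi})$. When we sum over $i$, the first bracket telescopes to $\mu(V)$. Since $\sum_i2^{pi}|V_i|=O(N)$,
$$\Bigl|\mu(V)-\sum_i[\mu(Y_i\cup V_i)-\mu(Y_i)]\Bigr|=O(\delta)N.\tag{6}$$

**Separating the locations.** For each $i$, take a grid of side $2^i/\delta$ in the coordinates of $T$, shifted by $\sigma2^i/\delta$. Call its cells *$i$-blocks*. A point belongs to the block that contains its rounded position, which is $g(\hat x)$ for $x\in S$ and $\hat x$ for $x\in T$. Groups are therefore never split.

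Let $U$ be $Y_i$ or $Y_i\cup V_i$. By (4), each positive edge of an optimal matching of $U$ joins different $i$-blocks with probability $O(\delta)$. So the non-negative quantity $\mu(U)-\sum_B\mu(U\cap B)$, with $B$ ranging over the $i$-blocks, has expectation $O(\delta)\psi(U)$.

For an $i$-block $B$, put
$$\Phi_i(B)=\psi(V_i\cap B)-\bigl[\mu((Y_i\cup V_i)\cap B)-\mu(Y_i\cap B)\bigr].$$
Every point lies in $k+1$ of the sets $Y_i\cup V_i$. Together with (5) and (6), this gives
$$\mathbb E_\sigma\Bigl|\sum_{i,B}\Phi_i(B)-\mathrm{cost}(g)\Bigr|=O(k\delta)N.\tag{7}$$

*Proof of Lemma 8.* For $x\in V_i$ in the $i$-block $B$, define
$$\mathrm{share}(x)=\Phi_i(B)/|V_i\cap B|.$$
Property 2 is then (7).

Adding a vertex $y$ raises $\mu$ by an amount between $0$ and $\psi(y)$. Hence $0\le\Phi_i(B)\le\psi(V_i\cap B)$, and (3) gives Property 1.

For Property 3, consider each $j\in[i-k,i]$ and each of the two sets. List the cells of $G_{j-k}$ whose centers are positioned in $B$. There are $O(\delta^{-3d})$ such cells in total. Keep those whose centers have level $j$, and count their points. This finds all groups of $(Y_i\cup V_i)\cap B$ with their sizes. Both values of $\mu$ in $\Phi_i(B)$ are optima of $b$-matching problems with one vertex per group, and take $\delta^{-O(d)}$ time to compute. ∎

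*Proof of Lemma 4.* Take $\delta=\Theta(\epsilon)$ and compute all groups. Discard the edges whose endpoints differ in level by more than $k$. Such an edge has weight $O(\delta)\psi(x)$, where $x$ is its endpoint of higher level. So $\mu(V)$ drops by $O(\delta)N$.

By (4), each group now has positive edges to $\delta^{-O(d)}$ groups of equal or lower level, which we find by listing cells. Compute a $(1-\delta)$-approximate $b$-matching on the groups and expand it to a matching of points. Complete it as in Lemma 1, using approximate nearest neighbors. The resulting cover costs at most $\mathrm{cost}(g)+O(\delta)N$, and (1) finishes the proof. ∎

### 6.2 The MISMATCH Data Structure

The input consists of vectors $z_1,\dots,z_r\in\mathbb Z^d$ with $r\le n$, and a set $W\subset\mathbb Z^d$ of size $O(n)$. An index $j$ is a *mismatch* for $u\in\mathbb Z^d$ if $z_j+u\notin W$.

**Lemma 10.** *In $O(n\cdot poly(\log n,1/\delta))$ time one can build a randomized structure that assigns to every $u\in\mathbb Z^d$ a set $F(u)$ of mismatches. For each fixed $u$:*

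1. *every mismatch belongs to $F(u)$ with probability at least $1-\delta$;*
2. *a query takes $poly(\log n,1/\delta)$ time and returns $|F(u)|$, together with $\delta^{-2}$ samples from $F(u)$ if this set is non-empty;*
3. *given $F(u)$, the sampling fails with probability at most $(\delta/n)^3$, and conditioned on success the samples are independent and uniform.*

*Proof.* Let $q=\lceil4(|W|+1)/\delta\rceil$ and draw $\alpha\in[0,1)^d$ uniformly. Define $h(z)=\lfloor q\langle\alpha,z\rangle\rfloor\bmod q$. For every $v\in W$, *mark* the residues $h(v)$ and $h(v)-1$. Put
$$F(u)=\{j:\ h(z_j)+h(u)\bmod q\text{ is unmarked}\}.$$
If $z_j+u=v\in W$, then $h(z_j)+h(u)$ is congruent to $h(v)$ or $h(v)-1$. So $F(u)$ contains only mismatches.

If $z_j+u\ne v$, then $\langle\alpha,z_j+u-v\rangle$ is uniform modulo $1$. The vector $v$ can mark $h(z_j)+h(u)$ only if this number is within $2/q$ of an integer, which has probability at most $4/q$. A union bound over $W$ proves Property 1.

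For any set $I$ of indices, the size of $I\cap F(u)$ and the sum of its elements depend on $u$ only through $h(u)$. Each is a cyclic correlation of a weighted histogram of the values $h(z_j)$, $j\in I$, with the indicator of the unmarked residues. The fast Fourier transform tabulates both for all $q$ values of $h(u)$ in $O(r+q\log q)$ time. Taking $I$ to contain all indices gives $|F(u)|$.

A *trial* stores these tables for $O(\log n)$ random sets $I_1,I_2,\dots$, where $I_e$ contains each index independently with probability $2^{-e}$. Given $f=|F(u)|\ge1$, choose $e=\lceil\log_2f\rceil+1$. Then $1/4<f2^{-e}\le1/2$, so
$$\Pr\bigl[|I_e\cap F(u)|=1\bigr]\ge f2^{-e}(1-f2^{-e})\ge1/8.$$
The first table detects this event, and the second table then gives the index. By symmetry, that index is uniform in $F(u)$. We store $O(\log(n/\delta))$ independent trials for each of the $\delta^{-2}$ samples and use the first successful one. ∎

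### 6.3 The COST Data Structure

It remains to prove Lemma 3. Choose $\delta=\Theta(\epsilon^2)$ with a sufficiently small constant. Let $i_0$ be the largest integer with $2^{pi_0}\le\delta\Gamma/n$. Let $i_1$ be the smallest integer with $2^{p(i_1-3)}\ge\Gamma$. Then $i_1-i_0=O(\log(n/\delta))$.

**Far points as mismatches.** For each $i\in[i_0,i_1]$, we split $V$ into *parts*, independently of the query. Each part has vectors $z(x)$ for its points, a set $W$, and a rule that turns a query motion $g$ into a shift $u$. These will satisfy
$$\eta(x)>2^{i-1}\ \Longrightarrow\ z(x)+u\notin W\ \Longrightarrow\ \eta(x)>2^{i-3}.\tag{8}$$

We describe the parts of $S$. Those of $T$, when needed, are symmetric and use $g^{-1}$. It suffices to give a map $P$ from integer vectors to $\mathbb R^d$ such that $P(z(x)+u)$ is within $2^{i-3}$ of $g(x)$. We then let $W$ consist of the vectors $v$ in the domain of $P$ for which $P(v)$ is within $2^{i-2}$ of $T$. The triangle inequality gives (8).

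*Translations.* The set $S$ forms one part. Let $s=2^i/\kappa$. For a translation $t$, take $z(x)=\lfloor x/s\rfloor$, $u=\lfloor t/s\rfloor$ and $P(v)=sv$, with floors taken coordinatewise. The error is at most $2\sqrt d\,s\le2^{i-3}$. Each point of $T$ contributes $O(1)$ vectors to $W$.

*The family $\mathcal G_{a,o}$.* Write the points of $S$ in polar coordinates $(\rho,\varphi)$ about $a$, with all angles in $[0,2\pi)$. Let $s=2^i/24$. Part $0$ contains the points with $\rho\le s$. For $j\ge1$, part $j$ contains those with $2^{j-1}s<\rho\le2^js$. For part $j$, put $\zeta=2\pi/2^{j+3}$. For the motion with angle $\theta$, take
$$z(x)=(\lfloor\rho/s\rfloor,\lfloor\varphi/\zeta\rfloor),\qquad u=(0,\lfloor\theta/\zeta\rfloor).$$
Let $P(v)$ be the point with polar coordinates $(sv_1,\zeta v_2)$ about $o$, on the domain $\lfloor2^{j-1}\rfloor\le v_1\le2^j$, $0\le v_2<2^{j+4}$. The error is at most $s+2\zeta\,2^js<3s=2^{i-3}$.

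For $j\ge1$, the radial and angular spacings of these points are $\Omega(s)$, and each point occurs twice. For $j=0$, the domain has constant size. So again each point of $T$ contributes $O(1)$ vectors to $W$. The number of parts is $O(\log(2+\rho_{\max}/s))$.

We build SHARE, and an independent MISMATCH structure for every level and every non-empty part.

**ESTIMATE$(g)$.** Query every MISMATCH structure with its shift $u$.

1. If some part at level $i_1$ has $F(u)\ne\emptyset$, return $\Gamma$.
2. For each part at each level $i\in[i_0,i_1)$ with $F(u)\neq\emptyset$, average $\mathrm{share}(x)\cdot\mathbf 1[\ell(x)=i]$ over its samples, and multiply by $|F(u)|$.
3. Let $Q$ be the sum of these numbers. Return $\min\{Q,\Gamma\}$.

*Proof of Lemma 3.* There are $O(n\log(n/\delta))$ non-empty parts. So some sampling step fails with probability at most $1/100$. For the analysis, we replace failed samples by uniform ones.

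Whenever Step 1 returns, (8) gives a point with $\eta(x)^p>\Gamma$, so the answer is correct. If some point has level at least $i_1$, then by (3) and (8) it is a mismatch at level $i_1$. Step 1 then returns with probability at least $1-\delta$.

Now suppose that all levels are below $i_1$. There are four sources of error in $Q$.

- The sum of all shares differs from $\mathrm{cost}(g)$ by $O(k\delta)N$ in expectation, by Lemma 8.
- The points of level below $i_0$ are omitted. Their shares total $O(n2^{pi_0})=O(\delta)\Gamma$.
- A point of level $i\ge i_0$ is a mismatch at level $i$, by (3) and (8). It is missing from $F(u)$ with probability at most $\delta$, independently of $\sigma$. The expected loss is $O(\delta)N$.
- Fix $\sigma$ and the sets $F(u)$. Each sampled value at level $i$ lies in $[0,O(2^{pi})]$. With $\delta^{-2}$ samples, the term of one part has standard deviation $O(\delta2^{pi}|F(u)|)$. By (8), these deviations sum to at most
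$$O(\delta)\sum_{x\in V}\ \sum_{i:\,2^i<8\eta(x)}2^{pi}=O(\delta)N.$$

Using (1), we get $\mathbb E|Q-\mathrm{cost}(g)|=O(k\delta)(\mathrm{cost}(g)+\Gamma)$. By the choice of $\delta$ and Markov's inequality, with probability at least $9/10$,
$$|Q-\mathrm{cost}(g)|\le\tfrac{\epsilon}{4}\,(\mathrm{cost}(g)+\Gamma).$$
If $\mathrm{cost}(g)\le3\Gamma$, this error is at most $\epsilon\Gamma$. If $\mathrm{cost}(g)>3\Gamma$, then $Q>\Gamma$, and the answer is exactly $\Gamma$.

Thus, in every case, the answer is correct with probability at least $4/5$. The median of $O(\log(1/\beta))$ independent copies is correct with probability at least $1-\beta$. The time bounds follow from Lemmas 8 and 10 and from the numbers of levels and parts. ∎
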